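\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}{\Large {\bf Proof of the dynamic phase transition, and of
bistability under a bias, in the kinetic Ising model driven by a
propagating magnetic field wave}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
The nearest neighbour Ising ferromagnet with Metropolis dynamics, swept
by a plane magnetic field wave, is treated analytically in every
dimension $d\ge2$. A dynamic phase transition is proved to exist for every
frequency, every wavelength above two lattice spacings and every
amplitude $0<h_0<2J$.
{\it Unlike the equilibrium ferromagnet, the driven one keeps both
of its ordered phases when a constant bias field is added.}
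An explicit range of such biases is obtained. For the waves used in the
original simulations, the largest bias tolerated at low temperature lies
between $0.97h_0$ and $h_0$. On a periodic lattice of side $L$, both phases
last for a time at least exponential in $L$. The reason is that the wave drags
the kinks of a domain wall, so that a tilted wall moves while a flat one
does not. In two dimensions the amplitude bound $2J$ cannot be raised for
all waves.

\newpage

\section{Introduction:}

A ferromagnet in a periodic field may acquire a nonzero period averaged
magnetisation $Q$ on cooling \cite{rev}. For a spatially uniform field, this
dynamic transition was found in mean field theory \cite{tome} and
was later characterised by finite size scaling \cite{sides}. Simulations also
show that a constant bias acts as the field conjugate to $Q$ \cite{robb}.

Acharyya \cite{source} replaced the uniform field by a propagating wave.
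He observed the transition by Monte Carlo simulation on a $100\times100$
lattice, at one frequency, two amplitudes and two wavelengths. The phase
boundary was drawn afterwards \cite{boundary}, and exponents compatible with the
equilibrium Ising values were measured on lattices of side up to 128
\cite{halder}.

A separate line of work concerns irreversible dynamics whose two phases
both survive a bias. The prototype is Toom's rule \cite{toom,bg}. The effect
also occurs with directed Ising couplings \cite{gp}, and it is understood
through a wall velocity that depends on orientation \cite{bg,huse}. Such rules
can be realised by specially designed time periodic Hamiltonians
\cite{machado,lake,stahl}. The closest result is that of Stahl, Lake and
Khemani \cite{stahl}, who simulate any probabilistic cellular automaton
with several copies of each spin and modulated interactions.

However, the evidence for the transition in the wave driven model is
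numerical. No proof seems to be known, and the Peierls argument for Gibbs
states does not apply to its steady states. In this article a proof is
given. It also shows that the ordered phase is of Toom's type, although
the couplings are symmetric and constant and the only drive is a sinusoidal
field of arbitrarily small amplitude. This property does not seem to have been noticed.

Two ingredients are borrowed. The pumping of lattice particles by a
travelling wave is known from exclusion processes \cite{pump}.
The last stage of the proof is Toom's argument \cite{toom,sst}, in the form due
to Berman, Simon and G\'acs \cite{bs,gacs}. It is applied to space-time
blocks, in the spirit of \cite{bramson,gray} (see \cite{lee} for a recent
criterion of this kind). The new steps are Lemmas 1 and 2, which give the
sign of the kink drift at all frequencies and wavelengths and convert it into
the motion of a wall.

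Section 2 defines the model. Section 3 states and proves the results, and
section 4 summarises them and lists what remains open.

\section{Model and Method:}

Spins $s_r=\pm1$ occupy the sites $r=(x,y)$ of $\Z^d$, with $x\in\Z^{d-1}$
and $d\ge2$. The energy and the field are
\begin{equation}
{\cal H}=-J\sum_{\langle rr'\rangle}s_rs_{r'}-\sum_r h(y,t)s_r,\qquad
h(y,t)=b+h_0\cos(\omega t-Ky),
\end{equation}
where $J,h_0>0$, $\omega=2\pi f>0$, $K=2\pi/\lambda$, and $b$ is the bias. The
case $d=2$, $b=0$ is the model of \cite{source}. The period is $\tau=1/f$ and
the speed is $v=f\lambda$. The wave needs the time
$\delta=1/v=\tau/\lambda$ to cross one lattice spacing, so $h$ is a function
of $t-\delta y$. Throughout, $\lambda>2$, that is, $\delta<\tau/2$. On the
lattice, every wave which is neither uniform nor standing is equivalent to
one of these. We put $k_B=1$ and $\beta=1/T$.

Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta{\cal H}})$.
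This is the continuous time form of random site updating, with one Monte
Carlo step per spin as the unit of time. It is constructed as follows
\cite{liggett}. Each site receives {\it up marks} and {\it down marks} from
independent Poisson processes of rate one. Each mark carries an independent
number $U$, uniform on $[0,1]$. With $\Sigma_r$ the sum of the $2d$
neighbouring spins,
\begin{equation}
\begin{array}{l}
\mbox{an up mark sets $s_r=+1$ if }U\le e^{2\beta(J\Sigma_r+h)},\\[2pt]
\mbox{a down mark sets $s_r=-1$ if }U\le e^{-2\beta(J\Sigma_r+h)}.
\end{array}\label{rule}
\end{equation}

These rules preserve the sitewise order of configurations. Hence the
processes started from all $+1$ and from all $-1$ at time $t_0$ have monotone
limits $s^+(t)\ge s^-(t)$ as $t_0\to-\infty$. Their laws are $\tau$-periodic,
and every periodic steady state lies between them. By covariance,
$\langle s^\pm_r(t)\rangle=M_\pm(t-\delta y)$ for two periodic functions
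$M_\pm$. The dynamic order parameters are
\begin{equation}
Q_\pm=\frac1\tau\int_0^\tau M_\pm(t)\,dt .
\end{equation}
A global spin flip combined with a time shift by $\tau/2$ sends $b$ to $-b$.
In particular, $Q_-=-Q_+$ at $b=0$.

\section{Results:}

The range of the bias is described by the continuous function $A$ with
\begin{equation}
A(\xi)=0\quad(\xi\le0),\qquad A'(\xi)=1+A(\xi)-A(\xi-\delta)\quad(\xi>0).
\label{A}
\end{equation}
Since $A'(\xi)=1+\int_{\xi-\delta}^\xi A'$, we have $A'>1$ and
$A(\xi)>\xi$ for $\xi>0$. Consider the equation
\begin{equation}
A(a-\delta)=\min\Big\{\tau-a-\delta,\ \frac{\tau-a}{1+\delta}\Big\}.
\label{astar}
\end{equation}
Its left side increases with $a$ and its right side decreases. The left side
is the smaller at $a=\delta$ and the larger at $a=\tau/2$. There is
therefore a unique root $a_*\in(\delta,\tau/2)$, and we define
\begin{equation}
b_*=h_0\cos(\pi a_*/\tau)>0 .
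\end{equation}

\begin{theorem}
Let $d\ge2$, $f>0$, $\lambda>2$, $|b|<b_*$ and $h_0+|b|<2J$. There are
constants $T_1,c,C>0$ such that the following holds for $0<T<T_1$, for both
$\eta=+1$ and $\eta=-1$. If all spins equal $\eta$ at time $t_0$, then for
all $r$ and all $t\ge t_0$,
\begin{equation}
\Pr[s_r(t)\ne\eta]\le e^{-c/T}.\label{main}
\end{equation}
In particular, $Q_+\ge1-2e^{-c/T}$ and $Q_-\le-1+2e^{-c/T}$.
On a periodic lattice of side $L\ge C/T$, with $L/\lambda$ an integer,
\begin{equation}
\Pr[s_r(t)\ne\eta]\le e^{-c/T}+(1+t-t_0)e^{-cL}.\label{torus}
\end{equation}
\end{theorem}

\begin{theorem}
(a) If $T>T_2=4J/\ln\frac{2d}{2d-1}$, the periodic steady state is unique.
At $b=0$ it has $Q=0$.

\noindent(b) If $b>h_0$, then $Q_->0$ at every $T>0$.

\noindent(c) There is $v_0>0$ such that, if $d=2$, $b=0$, $v<v_0$ and
$h_0\cos(2\pi/\lambda)>2J$, then $\limsup_{T\to0}Q_+\le1-1/\lambda$.
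\end{theorem}

At $b=0$, Theorems 1 and 2(a) establish the dynamic transition. For every
wave with $0<h_0<2J$, $Q_+$ vanishes above $T_2$ and tends to 1 as $T\to0$.
By Theorem 2(c), the latter statement fails in $d=2$ for some waves at every
amplitude above $2J$.

For $b\neq0$, Theorem 1 gives a steady state magnetised {\it against} the
bias. Let $b_c(T)=\sup\{b:Q_-<0\}$. Theorems 1 and 2(b) give, for $h_0<2J$,
\begin{equation}
\min(b_*,2J-h_0)\le\liminf_{T\to0}b_c(T)\le\limsup_{T\to0}b_c(T)\le h_0 .
\label{bc}
\end{equation}

The waves of \cite{source} have $\tau=100$, $h_0\le0.5J$, and $\delta=4$ or
$\delta=2$ (for $\lambda=25$ or $50$). From (\ref{A}), $A(\xi)=e^\xi-1$ on
$[0,\delta]$ and $A(\xi)=e^\xi-2-(\xi-\delta-1)e^{\xi-\delta}$ on
$[\delta,2\delta]$. Take $a=7.8$. For $\delta=4$ we get $A(3.8)>43>100/5$.
For $\delta=2$ we get $A(5.8)>A(4)>45>100/3$. In both cases $a_*<7.8$, so
$b_*>h_0\cos(0.078\pi)>0.97h_0$. Thus
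\begin{equation}
0.97\,h_0\le b_c(T)\le h_0\qquad\mbox{for all sufficiently small }T.
\end{equation}

The dependence on the speed is simple for long waves. By induction,
$A'(\xi)\ge1+\delta+\dots+\delta^k$ for $\xi>k\delta$. Also,
$A'\le1/(1-\delta)$ if $\delta<1$. So $A(\xi)/\xi$ tends to $1/(1-\delta)$ if
$\delta<1$ and to infinity otherwise. Inserting this in (\ref{astar}) gives
$a_*/\tau\to\max(1-\delta,0)/2$ as $\lambda\to\infty$ at fixed $v$. Hence
\begin{equation}
\lim_{\lambda\to\infty}\frac{b_*}{h_0}=
\begin{cases}1,&v\le1,\\ \sin(\pi/2v),&v>1.\end{cases}
\end{equation}
For $v\le1$ and $h_0\le J$, the two bounds in (\ref{bc}) meet in this limit.

We now prove Theorem 1. By the symmetry $b\to-b$, it suffices to treat
$\eta=+1$. Constants may depend on $d,J,h_0,b,f,\lambda$, but not on
$T$, $L$ or $t_0$.

\medskip
\noindent{\bf A comparison dynamics.}
Put $a=(\tau/\pi)\arccos(|b|/h_0)$, so that $a_*<a\le\tau/2$. After a shift of
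the time origin, $h(y,t)\ge H(t-\delta y)$, where
\[
H(\psi)=h_0\cos[\omega(\psi-a/2)]-|b|
\]
is positive on $(0,a)$ and negative on $(a,\tau)$. Define
\[
p(\psi)=\min(1,e^{2\beta H(\psi)}),\qquad
q(\psi)=\min(1,e^{-2\beta H(\psi)}).
\]
A second spin process $\sigma$ uses the same marks. With $\Sigma_r$ now
computed from $\sigma$,
\begin{itemize}
\item an up mark sets $\sigma_r=+1$ if $\Sigma_r\ge0$ and
$U\le p(t-\delta y)$;
\item a down mark sets $\sigma_r=-1$ if $\Sigma_r<0$, or if $\Sigma_r=0$ and
$U\le q(t-\delta y)$.
\end{itemize}
This dynamics also preserves order. Call a down mark a {\it fault} if
\[
U\le\varepsilon=e^{-2\beta(2J-h_0-|b|)} .
\]
By (\ref{rule}), a down mark which is not a fault has no effect on $s$ when the
neighbour sum of $s$ is at least 2. Neighbour sums are even. It follows that
every mark other than a fault preserves the inequality $s\ge\sigma$.

Under $\sigma$, a half-space $\{r_i\ge\mbox{const}\}$ of up spins stays up
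forever, because its sites have $\Sigma_r\ge2d-2>0$. So flat walls do not
recede. The next two lemmas show that a suitably tilted wall advances.

\medskip
\noindent{\bf The drift of one kink.}
Consider a column whose spins are up for $y\le Y$ and down for $y>Y$. Suppose
that half of its neighbouring columns are up and half are down. The height
$Y$ then increases by one at rate $p(\psi)$ and decreases by one at rate
$q(\psi+\delta)$, where $\psi=t-\delta(Y+1)$. The next lemma says that $Y$,
corrected by a bounded function $g(\psi)$, has a positive drift at every
instant.

\begin{lemma}
There are $u,G>0$ with the following property. For all small $T$ there is a
$\tau$-periodic Lipschitz function $g$ such that, with
$w(\psi)=1+g(\psi-\delta)-g(\psi)$, we have $|g|\le G$, $0\le w\le G$ and
\begin{equation}
g'(\psi)+p(\psi)w(\psi)-q(\psi+\delta)w(\psi+\delta)\ge u
\quad\mbox{for almost every }\psi.\label{drift}
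\end{equation}
\end{lemma}

\pf
First replace $p$ and $q$ by their limits at $T=0$. These are the periodic
indicator functions $p_0$ of $(0,a)$ and $q_0$ of $(a,\tau)$. The phase $\psi$
is then a Markov process, which we follow on $[-\delta,\tau]$ until it reaches
$\tau$. It increases at unit speed. It jumps by $-\delta$ at rate one while in
$(0,a)$, and by $+\delta$ at rate one while in $(a-\delta,\tau-\delta)$. Since
$\delta<a<\tau-\delta$, it makes no jumps from $(-\delta,0)$ or from
$(\tau-\delta,\tau)$, and it does not leave $[-\delta,\tau]$.

Let $F(\psi)$ be the mean time needed to reach $\tau$, and let $\Theta=F(0)$.
The function $F$ is bounded, because a time $\tau+\delta$ without jumps
suffices. Conditioning on the first jump shows that $F$ is Lipschitz and that,
almost everywhere on $(0,\tau)$,
\begin{equation}
F'+p_0(\psi)[F(\psi-\delta)-F(\psi)]
+q_0(\psi+\delta)[F(\psi+\delta)-F(\psi)]=-1.\label{back}
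\end{equation}
For $\psi\in[-\delta,0]$ we have $F(\psi)=\Theta-\psi$ and
$F(\psi+\tau)=-\psi$.

We claim that $\Theta>\tau$. Start at 0, and let $t_\uparrow$ and
$t_\downarrow$ be the mean times spent in $(0,a-\delta)$ and in
$(a,\tau-\delta)$. The mean number of jumps of each kind equals the mean time
during which they are allowed. The time spent in $(a-\delta,a)$ contributes
equally to both kinds. The total displacement is $\tau$, and so
\begin{equation}
\Theta=\tau+\delta\,(t_\uparrow-t_\downarrow).
\end{equation}

For $\xi\le a-\delta$, consider the mean time spent at positive phases before
$\xi$ is first reached. An advance from $\xi$ to $\xi+d\xi$ costs $d\xi$.
With probability $d\xi$ it costs, in addition, a new climb from $\xi-\delta$
to $\xi$. This mean time therefore obeys (\ref{A}), which gives
$t_\uparrow\ge A(a-\delta)$.

Above $a$ the phase moves only forward, at speed at least one. Hence
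$t_\downarrow\le\tau-a-\delta$. Its mean displacement while in
$(a,\tau-\delta)$, including the jump by which it may leave, is
$(1+\delta)t_\downarrow$. This is at most $\tau-a$. Since $a>a_*$, equation
(\ref{astar}) now gives $t_\uparrow>t_\downarrow$, which proves the claim.

Next, for $\psi\in[0,\tau]$,
\begin{equation}
F(\psi-\delta)-F(\psi)\ge\delta e^{-4\tau}.\label{mono}
\end{equation}
To see this, run copies from $\psi-\delta$ and from $\psi$, independently until
they meet and together afterwards. Their distance is a multiple of $\delta$ and
changes by one step at a time, so they never cross. With probability at least
$e^{-4\tau}$, neither jumps before the upper one reaches $\tau$. The lower one
then needs a further time $\delta$.

Now set $g_0(\psi)=[\psi+\tau F(\psi)/\Theta]/\delta$. The values of $F$ given
after (\ref{back}) show that $g_0(\psi+\tau)=g_0(\psi)$ on $[-\delta,0]$. So
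$g_0$ extends periodically. On $[0,\tau]$ the associated function is
\[
w_0(\psi)=\frac{\tau}{\delta\Theta}\,[F(\psi-\delta)-F(\psi)],
\]
which is bounded away from zero by (\ref{mono}). Equation (\ref{back}) becomes
\[
g_0'(\psi)+p_0(\psi)w_0(\psi)-q_0(\psi+\delta)w_0(\psi+\delta)
=u_0,\qquad u_0=v\,(1-\tau/\Theta)>0 .
\]

For $T>0$, put
\[
\chi(\psi)=(|p-p_0|w_0)(\psi)+(|q-q_0|w_0)(\psi+\delta).
\]
Its period average $\bar\chi$ tends to zero with $T$, by dominated
convergence. Take $g(\psi)=g_0(\psi)+\int_0^\psi(\chi-\bar\chi)$. Then
$|g-g_0|$ and $|w-w_0|$ are at most $\tau\bar\chi$. The left side of
(\ref{drift}) is at least $u_0-(1+2\tau)\bar\chi$. The lemma follows with
$u=u_0/2$.
\done

\noindent{\bf The motion of a tilted wall.}
The kinks of a wall obstruct one another. This is harmless when they are far
apart on average. For a positive integer $\ell$, write
$\Lambda(r)=y+\ell(x_1+\dots+x_{d-1})$.

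\begin{lemma}
There are $\theta,\gamma>0$ and $\ell$ with the following property for all
small $T$. If at time $t_0$ the up spins of $\sigma$ are exactly those with
$\Lambda(r)<0$, then
\[
\Pr[\sigma_r(t)=-1]\le\exp[\,2+\theta\Lambda(r)-\gamma(t-t_0)/2\,].
\]
\end{lemma}

\pf
Call a configuration a staircase if its up spins are the sites with
$y\le Y_x$, where $Y_x$ is nonincreasing in each $x_i$. The initial
configuration is one. In a staircase, an up spin has all $d$ backward
neighbours up, and a down spin has all $d$ forward neighbours down. Thus a
spin can flip only when $\Sigma_r=0$, and the result is again a staircase.
With $\psi_x=t-\delta(Y_x+1)$ and unit vectors $\hat e_i$, the moves are
\[
\begin{array}{lll}
Y_x\to Y_x+1&\mbox{at rate }p(\psi_x),&\mbox{unless }
Y_{x-\hat e_i}=Y_x\mbox{ for some }i,\\[2pt]
Y_x\to Y_x-1&\mbox{at rate }q(\psi_x+\delta),&\mbox{unless }
Y_{x+\hat e_i}=Y_x\mbox{ for some }i.
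\end{array}
\]

Take $\theta=\min(1/G,\,u/4G^2)$ and $\gamma=\theta u/2$, and let
\[
\varphi(Y,t)=\exp\{-\theta[Y+g(t-\delta(Y+1))]\}.
\]
If neither move is obstructed, the mean rate of change of $\varphi(Y_x,t)$,
divided by $\varphi$, is
\begin{multline*}
-\theta g'(\psi_x)+p(\psi_x)\big(e^{-\theta w(\psi_x)}-1\big)
+q(\psi_x+\delta)\big(e^{\theta w(\psi_x+\delta)}-1\big)\\
\le-\theta u+2\theta^2G^2\le-\gamma .
\end{multline*}
Here (\ref{drift}) and $e^\xi-1\le\xi+\xi^2$ for $|\xi|\le1$ were used.

An obstructed down move removes a nonnegative term, because $w\ge0$. An
obstructed up move raises the rate of change by at most $\varphi(Y_x,t)$. In
that case $\varphi(Y_x,t)=\varphi(Y_{x-\hat e_i},t)$ for some $i$. So
$Z_x(t)=\langle\varphi(Y_x(t),t)\rangle$ satisfies, for almost every $t$,
\[
Z_x'\le-\gamma Z_x+\sum_{i=1}^{d-1}Z_{x-\hat e_i}.
\]

Put $Z(t)=\sup_x e^{-\theta\ell(x_1+\dots+x_{d-1})}Z_x(t)$. This is locally
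bounded, since each height jumps at rate at most 2. Also
$Z(t_0)\le e^{\theta(1+G)}$. Integration gives
\[
Z(t)\le e^{-\gamma(t-t_0)}Z(t_0)
+(d-1)e^{-\theta\ell}\int_{t_0}^te^{-\gamma(t-t')}Z(t')\,dt' .
\]
Choose $\ell$ with $(d-1)e^{-\theta\ell}\le\gamma/2$. Gronwall's inequality
then yields $Z(t)\le e^{\theta(1+G)-\gamma(t-t_0)/2}$. Finally,
$\sigma_r(t)=-1$ implies $Y_x\le y-1$, and hence
$\varphi(Y_x,t)\ge e^{-\theta(y-1+G)}$. Markov's inequality and $\theta G\le1$
complete the proof.
\done

\noindent{\bf Blocks.}
Fix $\kappa=2(\theta d\ell+1)/\gamma$ and an integer $R\ge4de^2\kappa$. Let
$N=\lceil\ln(1/\varepsilon)\rceil$ and $S=\kappa N$. For $z\in\Z^d$, let $B_z$
be the block
\[
Nz_i\le x_i<N(z_i+1)\quad(i<d),\qquad \ell Nz_d\le y<\ell N(z_d+1).
\]
Let $\Gamma_z$ be the union of the blocks $B_{z'}$ with $|z'-z|_\infty\le R$.
Define $\Phi_i(z)=z_i$ for $1\le i\le d$, and $\Phi_0(z)=-\sum_iz_i$. These
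$d+1$ linear forms add up to zero.

For each point $(z,n)$ with $n\ge1$, we make $d+1$ tests during the time
interval $(t_0+(n-1)S,\,t_0+nS]$. In test $i$, the dynamics $\sigma$ is run in
$\Gamma_z$ with all outside spins frozen down. Initially the up spins are those
of the blocks $B_{z'}\subset\Gamma_z$ with
\begin{equation}
\Phi_i(z')\ge\Phi_i(z)+{\bf 1}_{i=0}.\label{half}
\end{equation}
Test 0 is passed if $B_z$ is entirely up at the end of the interval. Test
$i\ge1$ is passed if $B_z$ is entirely up throughout the interval. Call
$(z,n)$ a {\it defect} if a test fails, or if a fault occurs in $\Gamma_z$
during the interval.

To bound the probability of a defect, take $z=0$. This is no loss, since
Lemma 2 is uniform in the starting time. The outside of $\Gamma_0$ can
influence $B_0$ only through a nearest neighbour path of $k=RN$ sites which
carry marks at increasing times. The probability of such a path is at most
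\[
\ell N^d\,\frac{(4dS)^k}{k!}\le\ell N^d\Big(\frac{4de\kappa}{R}\Big)^{RN}
\le\ell N^de^{-N}.
\]
In the absence of such a path, the tests $i\ge1$ are passed, because flat walls
do not recede. The initial up set of test 0 contains
$\Gamma_0\cap\{\Lambda<0\}$, and $\Lambda<d\ell N$ on $B_0$. By monotonicity
and Lemma 2, test 0 then fails with additional probability at most
$\ell N^de^{2-N}$. A fault has probability at most $|\Gamma_0|S\varepsilon$.
For small $T$, the probability of a defect is therefore at most
\[
\mbox{const}\cdot(N^de^{-N}+N^{d+1}\varepsilon)\le\varepsilon^{1/2}.
\]

Sort the points into $\nu=(2R+1)^d$ classes according to $z$ modulo $2R+1$.
Distinct points of one class use disjoint sets of marks. Thus, for any $m$
distinct points,
\begin{equation}
\Pr[\mbox{all $m$ points are defects}]\le\varepsilon^{m/2\nu}.\label{indep}
\end{equation}

Now start $s$ from all $+1$. Call $(z,n)$ {\it bad} if $B_z$ contains a down
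spin of $s$ at time $t_0+nS$. No point of level $n=0$ is bad. Suppose that
$(z,n)$ is bad and is not a defect. For each $i$ there must be a bad point
$(z',n-1)$ which satisfies (\ref{half}) and $|z'-z|_\infty\le R$. Otherwise $s$
would dominate test $i$, and $B_z$ would be up. Choose one such point and call
it the $i$-th {\it parent} of $(z,n)$.

\medskip
\noindent{\bf The contour estimate.}
Call $(z,n)$ and $(z',n')$ adjacent if $|z-z'|_\infty\le2R$ and $|n-n'|\le1$.
Each point is adjacent to at most $\Delta=3(4R+1)^d$ points, itself included.
Put $D=2dR$ and $C_1=1+(d+1)D$. The following lemma and its proof are adapted
from \cite{toom,bs,gacs}.

\begin{lemma}
Every bad point belongs to a finite connected set $W$ of bad points, of no
higher level, which contains at least $|W|/C_1$ defects.
\end{lemma}

\pf
Let ${\cal G}_n$ be the graph on the bad points of levels at most $n$ in which
every non-defect is joined to its parents. We prove the following by induction
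on $n$. Suppose that $P_0,\dots,P_d$ have level $n$ and lie in one component of
${\cal G}_n$. Then this component contains a finite set $W$, connected by
adjacency, which contains all the $P_i$ and $m\ge1$ defects, with
\begin{equation}
|W|\le m+(d+1)\Big[D(m-1)-\sum_i\Phi_i(P_i)\Big].\label{ind}
\end{equation}
The lemma is the case where all the $P_i$ coincide.

If some $P_i$ is a defect, it is isolated in ${\cal G}_n$. Then all the $P_i$
coincide and $W=\{P_0\}$ works. This covers $n=1$.

Otherwise, let $P_i'$ be the $i$-th parent of $P_i$. By (\ref{half}),
$\sum_i\Phi_i(P_i')\ge\sum_i\Phi_i(P_i)+1$. Consider the components of
${\cal G}_{n-1}$ inside the given component of ${\cal G}_n$. Link two of them
if they contain parents $X$ and $X'$ of a common point of level $n$. Such $X$
and $X'$ are adjacent. The resulting graph of components is connected, since a
path in ${\cal G}_n$ can pass through level $n$ only from one parent to another.

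In this graph, choose a minimal tree which contains the components of all the
$P_i'$. Let it have $k$ vertices, and fix a pair $X,X'$ for each link. In the
$j$-th component, define $P_{ji}$ to be $P_i'$ if that point lies there.
Otherwise let $P_{ji}$ be the endpoint, in this component, of the first link
on the way to $P_i'$. By minimality, every link separates two of the $P_i'$.
So both of its endpoints occur among the $P_{ji}$.

For fixed $i$, the points $P_{ji}$ consist of $P_i'$ and, for each link, its
endpoint on the side away from $P_i'$. A link therefore contributes
$\sum_{i\in I}\Phi_i(X')+\sum_{i\notin I}\Phi_i(X)$ to
$\sum_{j,i}\Phi_i(P_{ji})$, for some index set $I$. As the $\Phi_i$ add up to
zero, this equals $\sum_{i\in I}[\Phi_i(X')-\Phi_i(X)]\ge-D$. Hence
\[
\sum_{j,i}\Phi_i(P_{ji})\ge\sum_i\Phi_i(P_i)+1-D(k-1).
\]

The induction hypothesis gives disjoint sets $W_j$ with $m_j$ defects. Their
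union with $\{P_0,\dots,P_d\}$ is a connected set $W$ with $m=\sum_jm_j$
defects, and
\[
|W|\le(d+1)+m+(d+1)\Big[D(m-k)-\sum_i\Phi_i(P_i)-1+D(k-1)\Big].
\]
This is (\ref{ind}).
\done

\noindent{\it Proof of Theorem 1.}
Put $\alpha=1/(2\nu C_1)$. A connected set of $k$ points is covered by a walk
of at most $2k$ points around a spanning tree. So at most $\Delta^{2k}$ such
sets contain a given point, and each has $2^k$ subsets. By Lemma 3 and
(\ref{indep}), for small $T$,
\begin{equation}
\Pr[(z,n)\mbox{ is bad}]\le\sum_{k\ge1}(2\Delta^2\varepsilon^\alpha)^k
\le4\Delta^2\varepsilon^\alpha.\label{sum}
\end{equation}
Suppose that a spin of $B_z$ is down at some time in the $n$-th interval. By
test 1, either $(z,n)$ is a defect, or one of the $\nu$ points $(z',n-1)$ with
$|z'-z|_\infty\le R$ is bad. The probability of this is at most
$\varepsilon^{1/2}+4\nu\Delta^2\varepsilon^\alpha$. This proves (\ref{main}).

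On the periodic lattice, extend the marks and the spins periodically to
$\Z^d$. Lemma 3 is deterministic and still holds. Assume $L\ge4R\ell N$, which
follows from $L\ge C/T$, and put $k_0=\lfloor L/(4R\ell N)\rfloor$. The boxes
$\Gamma_z$ of a connected set of at most $k_0$ points fit in a cube of side
less than $L$. So (\ref{indep}) holds within such a set, and the sets $W$ with
$|W|\le k_0$ contribute at most (\ref{sum}).

If $|W|>k_0$, cut the covering walk into at most $3|W|/k_0$ pieces of at most
$k_0$ points each. One piece contains at least $k_0/(3C_1)$ distinct defects.
The set of defects is $L$-periodic in $z$, so there are at most $nL^d$
inequivalent starting points for this piece. The probability that such a piece
exists is at most
\[
nL^d\,(2\Delta\varepsilon^{\alpha/3})^{k_0}\le nL^de^{-\alpha Nk_0/4}
\le nL^de^{-\alpha L/(32R\ell)}
\]
for small $T$. Since $n\le1+t-t_0$ and $L$ is large, (\ref{torus}) follows
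after decreasing $c$.
\done

\noindent{\it Proof of Theorem 2.}
(a) This is Dobrushin's argument. Couple the processes started from all $+1$
and all $-1$, and put $\zeta=1-e^{-4\beta J}$. At a site with $k$ disagreeing
neighbours, the local fields differ by $2Jk$. The corresponding rates differ by
at most $1-e^{-4\beta Jk}\le k\zeta$. A disagreement is thus created there at
rate at most $k\zeta$. It is removed at rate at least $1-k\zeta$, since the up
and down rates in a common local field add up to at least one. The
disagreement probabilities therefore obey
\[
\rho_r'\le-\rho_r+\zeta\sum_{r':\,|r'-r|=1}\rho_{r'} .
\]
They decay exponentially when $2d\zeta<1$, which means $T>T_2$. Hence
$s^+=s^-$, and $Q=0$ at $b=0$ by symmetry.

(b) The process dominates the one in the static field $b-h_0>0$. In a positive
static field, the stochastic Ising ferromagnet converges from every initial
state to the unique Gibbs state, whose magnetisation is positive
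\cite[Ch.~IV]{liggett}.

(c) Use the original time origin, and put $h_1=h_0\cos(2\pi/\lambda)>2J$.
During the interval $I_n=\tau/2+n\delta+[0,\delta]$, rows $n$ and $n+1$ have
$h\le-h_1$. At a site of these rows with a down neighbour, every down mark is
then effective. An up mark there is effective only if
$U\le\varepsilon_1=e^{-2\beta(h_1-2J)}$.

Call $(x,n)$ {\it occupied} if the spins at $(x,n)$ and $(x+1,n)$ are down at
the start of $I_n$. Call it {\it open} if each of the eight sites of
$\{x-1,\dots,x+2\}\times\{n,n+1\}$ receives a down mark with $U>1/2$ in each
half of $I_n$, and no up mark with $U\le\varepsilon_1$ during $I_n$. If $(x,n)$
is occupied and open, its two spins stay down during $I_n$. The two spins above
them are down by the middle of $I_n$, and their two horizontal neighbours are
down by its end. So $(x\pm1,n+1)$ are occupied.

A point is open with probability at least
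$1-16e^{-\delta/4}-8\delta\varepsilon_1$, and these events have a fixed finite
range of dependence. Such a family dominates independent site percolation with
density close to one, if its own density is close enough to one \cite{lss}.
Oriented percolation at density close to one survives with probability close to
one \cite{durrett}. Take $\delta$ large and then $T$ small. With probability at
least $1/2$, there is then an infinite path of open points $(x_k,n-k)$,
$k\ge0$, with $x_0=x$ and $|x_{k+1}-x_k|=1$.

Call $(x,n)$ a {\it seed} if, during $I_n$, each of the four upper sites
receives a down mark with $U\le\min(1/2,e^{-2\beta(4J+h_0)})$ and no up mark
with $U>\varepsilon_1$. An open seed makes $(x\pm1,n+1)$ occupied, whatever the
earlier configuration. Seeds have a fixed positive probability. They are
independent of the open points, and independent for different $n$. The infinite
path therefore almost surely contains a seed with $k\ge1$. In that case the
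spin of $s^+$ at $(x,n)$ is down throughout $I_n$. So $M_+\le0$ on an interval
of length $\delta$, and $Q_+\le1-\delta/\tau=1-1/\lambda$.
\done

\section{Summary:}

The dynamic transition reported in \cite{source} has been proved to exist on
the infinite lattice. The result holds in every dimension $d\ge2$, for every
propagating wave of amplitude below $2J$. Both ordered phases survive a bias
with $|b|<\min(b_*,2J-h_0)$, and on a periodic lattice they last for a time at
least exponential in its side.

The mechanism can be stated simply. The wave carries a kink forward whichever
phase lies behind it. A tilted wall therefore advances, while the flat faces of
a droplet hold still, and droplets of either sign are eroded from their rear
corners. In a uniform oscillating field ($\delta=0$), the drift of a kink is the
period average of $p-q$, which vanishes at zero bias. The mechanism is then
absent, and the proof says nothing about that case or about standing waves.

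Several questions remain open. The temperature $T_1$ given by the proof is very
small, so the theorems do not locate the transition temperatures measured in
\cite{source}. They do not show that there is a single transition point, and
they do not determine its order. The exact critical bias is not known. Fast
waves with amplitude above $2J$ are also not covered.

\end{document}
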